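\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathbf F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\step}[1]{\par\medskip\noindent{\small\bf #1}\par\smallskip\noindent}

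\title[Wiener's criterion for double-phase diffusion]{A Wiener criterion for double-phase diffusion\\ and its sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the regular lateral boundary points of parabolic double-phase equations with measurable coefficients in cylindrical domains. The test is a Wiener integral built on a capacity that contains the phase. It is necessary and sufficient whenever the phase is locally comparable to a function of the space variable, and in particular wherever the phase is positive. Sufficiency comes from a boundary estimate of Maz'ya type, which needs no such comparability. The growth exponent active at the point must exceed $2N/(N+1)$, and this threshold is exact. At the threshold the Wiener condition is not sufficient. Below it no fixed power of the capacity gives a sufficient test, even for the $p$-Laplacian with a measurable scalar coefficient.
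\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Consider a medium in which diffusion obeys one power law where a coefficient $a(x,t)\ge0$ vanishes, and a stronger one where it is positive. The coefficient $a$ is called the phase, and the model equation is
\begin{equation}\label{proto}
\partial_tu-\dive\Big(\big(|\nabla u|^{p-2}+a(x,t)|\nabla u|^{q-2}\big)\nabla u\Big)=0\quad\text{in }\Omega_T=\Omega\times(0,T],\qquad 1<p<q .
\end{equation}
We ask at which points of the lateral boundary $S_T=\partial\Omega\times(0,T]$ bounded solutions attain continuous data, and at what rate. Theorem \ref{T1} gives the rate, Theorem \ref{T2} gives a necessary and sufficient condition, and Theorem \ref{T3} shows that the range of exponents in both cannot be enlarged.

\subsection{Background of the Topic}
Double-phase energies were introduced by Zhikov \cite{Zh} and belong to the $(p,q)$-growth theory of Marcellini \cite{Mar}. For bounded minimizers the natural assumption is that $a$ be H\"older continuous with exponent $q-p$, see \cite{CM}. Under the corresponding parabolic assumption, interior continuity for \eqref{proto} is studied in \cite{BS,KMS}. Boundary regularity for stationary equations with Orlicz and generalized Orlicz growth is treated in \cite{LL,BK,HV}, where the capacity is generated by the energy itself.

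\subsection{Wiener-type Tests}
Let $x_o\in\partial\Omega$, $E=\R^N\setminus\Omega$ and $E_r=E\cap\overline{B_r(x_o)}$. With $\operatorname{cap}_s$ the variational $s$-capacity of a condenser, put
\[
\delta_s(r)=\bigg(\frac{\operatorname{cap}_s(E_r;B_{2r}(x_o))}{\operatorname{cap}_s(\overline{B_r(x_o)};B_{2r}(x_o))}\bigg)^{\frac1{s-1}},\qquad\qquad p_*=\frac{2N}{N+1}.
\]
For elliptic equations of $p$-Laplace type, $x_o$ is regular if and only if $\int_0\delta_p(r)\,dr/r=\infty$, by the work of Maz'ya \cite{Maz}, Gariepy and Ziemer \cite{GZ}, and Kilpel\"ainen and Mal\'y \cite{KM}. The same test decides lateral regularity for $u_t=\Delta_pu$ for every $p>1$, see \cite{KL,BBGP}. For this prototype, Avelin and Parviainen \cite{AP} recently found a criterion in arbitrary space-time domains when $p>p_*$, $p\neq2$.

For parabolic equations with standard growth and measurable coefficients, Wiener tests in cylinders are due to Ziemer \cite{Zie} and I.\,V. Skrypnik \cite{SkrV} when $p=2$, and to I.\,I. Skrypnik \cite{Skr1,Skr2,Skr3} in the degenerate and supercritical singular ranges. Moduli of continuity for $p>p_*$ are given in \cite{GLL,GL1}. For $p\le p_*$, Gianazza and Liao \cite{GL2} proved that $\int_0\delta_p^\alpha\,dr/r=\infty$ is sufficient for some $\alpha>1$ depending on the structure. They suggested that the loss in the exponent is only technical, and that $\alpha=1$ might be reached.

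The work closest to ours is that of Ciani, Henriques and Skrypnik \cite{CHS}. For $2<p<q$ they prove that $(x_o,t_o)\in S_T$ is regular if $\int_0\delta_p\,dr/r=\infty$ in the case $a(x_o,t_o)=0$, and if $\int_0\delta_q\,dr/r=\infty$ in the case $a(x_o,t_o)>0$. Their oscillation estimate holds below a radius $\rho_0$ whose existence is deduced from the divergence of the integral, and it contains a power of $\rho_0$ as an additive remainder. They do not treat necessity, and they raise the question of a capacity adapted to the two phases.

\subsection{Setting of the Problem}
Let $N\ge2$, $1<p<q<\infty$, let $\Omega\subset\R^N$ be open and bounded, and let $a:\R^{N+1}\to[0,\infty)$ be a bounded Borel function. Set $\varphi(x,t,s)=s^p+a(x,t)s^q$. We study
\begin{equation}\label{eq}
\partial_tu-\dive\A(x,t,\nabla u)=0,
\end{equation}
where $\A$ is a Carath\'eodory field such that
\begin{equation}\label{str}
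\A(x,t,\xi)\cdot\xi\ge C_1\varphi(x,t,|\xi|),\qquad|\A(x,t,\xi)|\le C_2\,\varphi(x,t,|\xi|)/|\xi| .
\end{equation}
We call $\A$ \emph{monotone} if $(\A(x,t,\xi)-\A(x,t,\xi'))\cdot(\xi-\xi')\ge0$ for all $\xi,\xi'$.

Fix $z_o=(x_o,t_o)\in S_T$, and write $a_o=a(z_o)$, $\bar p=\min\{p,2\}$ and
\[
I_r=(t_o-r^{\bar p},t_o+r^{\bar p})\cap(0,T],\qquad Q_r=B_r(x_o)\times I_r .
\]
We assume that for some $A_o>0$ and $R_o\in(0,1]$ with $R_o^{\bar p}<t_o$,
\begin{equation}\label{A}
|a(x,t)-a_o|\le A_o\,r^{q-p}\quad\text{in }Q_r,\qquad0<r\le R_o .
\end{equation}
For $p>2$ this follows from the assumption made in \cite{CHS}. The \emph{active exponent} at $z_o$ is
\[
m=p\ \text{ if }a_o=0,\qquad\qquad m=q\ \text{ if }a_o>0 .
\]
Weak solutions are defined in Section \ref{defsol}, in a class that contains the one of \cite{CHS}. We say that $z_o$ is \emph{regular} if, for every $R\le R_o$ and every continuous $f$, each bounded weak solution in $Q_R\cap\Omega_T$ with $u=f$ on $Q_R\cap S_T$ has essential limit $f(z_o)$ at $z_o$.

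\subsection{Main Results and Applications}
The double-phase capacity at time $t$ and height $\mu>0$ is
\[
\C_t(r,\mu)=\inf\Big\{\int\varphi(x,t,|\nabla\omega|)\,dx\ :\ \omega\in C_o^\infty(B_{2r}(x_o)),\ \omega\ge\mu\text{ on }E_r\Big\}.
\]
With $g(s)=s^{p-1}+a_os^{q-1}$, we define its density $\delta(r,t,\mu)\ge0$ by
\begin{equation}\label{density}
\C_t(r,\mu)=\mu\,r^{N-1}g\Big(\frac{\mu\,\delta(r,t,\mu)}{r}\Big),\qquad\text{and we set}\qquad\delta_\varphi(r)=\delta(r,t_o,1).
\end{equation}
The function $\delta_\varphi$ is upper semicontinuous, and it is bounded on $(0,R_o/2]$ by \eqref{A}.

The \emph{data} are $N,p,q,C_1,C_2,A_o$ and a bound $M$ for $|u|$ and $|f|$. The value $a_o$ is counted among the data only when $p\le p_*$.

\begin{theorem}\label{T1}
Assume \eqref{str}, \eqref{A} and $m>p_*$. There are $\sigma\in(0,1)$ and $\gamma>1$, depending only on the data, with the following property. Let $R\le R_o$, and let $u$ be a bounded weak solution to \eqref{eq} in $Q_R\cap\Omega_T$ with $u=f$ on $Q_R\cap S_T$. Let $h\ge0$, $\Lambda\ge1$ and a measurable $d:(0,R)\to[0,1]$ satisfy
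\begin{equation}\label{hypd}
\mu\,\delta(r,t,\mu)\ge\mu\,d(r)-\Lambda r\qquad\text{for }r\le\sigma R,\quad t\in I_{r/\sigma},\quad h<\mu\le2M .
\end{equation}
Then, with $\omega_\rho=\sup_{Q_\rho\cap\Omega_T}|u-f(z_o)|$, for all $0<\rho<R$,
\begin{equation}\label{main}
\omega_\rho\le\gamma\,(\omega_R+\Lambda R)\exp\Big\{-\frac1\gamma\int_\rho^Rd(r)\frac{dr}r\Big\}+\osc_{Q_R\cap S_T}f+h .
\end{equation}
\end{theorem}

Two choices of $d$ give the estimates of \cite{CHS} in a stronger form.

\begin{corollary}\label{C1}
Under the assumptions of Theorem \ref{T1}, whatever the value of $a_o$,
\begin{equation}\label{estp}
\omega_\rho\le\gamma\,(\omega_R+R)\exp\Big\{-\frac1\gamma\int_\rho^R\delta_p(r)\frac{dr}r\Big\}+\osc_{Q_R\cap S_T}f .
\end{equation}
If $a_o>0$ and $2A_oR^{q-p}\le a_o$, then also
\begin{equation}\label{estq}
\omega_\rho\le\gamma\Big(\omega_R+R+a_o^{-\frac1{q-p}}R\Big)\exp\Big\{-\frac1\gamma\int_\rho^R\delta_q(r)\frac{dr}r\Big\}+\osc_{Q_R\cap S_T}f .
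\end{equation}
\end{corollary}

Here the starting radius is free, the integrals need not diverge, the cylinders do not depend on $u$, and there is no additive remainder. The singular case $q\le2$ and the mixed case $p\le2<q$ are included. If $p>p_*$, $\delta_p$ is bounded below and $f$ is H\"older continuous, then \eqref{estp} with $R=\sqrt{\rho R_o}$ gives H\"older continuity at $z_o$, with constants independent of $a_o$.

For the criterion we suppose that, for some $L_o\ge1$,
\begin{equation}\label{T}
L_o^{-1}a(x,t_o)\le a(x,t)\le L_o\,a(x,t_o)\qquad\text{in }Q_{R_o}.
\end{equation}
If $a_o>0$, this follows from \eqref{A} after reducing $R_o$. No assumption is made on the time dependence of $\A$.

\begin{theorem}[Wiener criterion]\label{T2}
Assume \eqref{str}, \eqref{A}, \eqref{T} and $m>p_*$. If
\begin{equation}\label{W}
\int_0\delta_\varphi(r)\frac{dr}r=\infty,
\end{equation}
then $z_o$ is regular. Conversely, if $\A$ is monotone and $z_o$ is regular, then \eqref{W} holds. Condition \eqref{W} is equivalent to
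\[
\int_0\delta_q(r)\frac{dr}r=\infty\quad\text{if }a_o>0,\qquad\qquad\int_0\Big(\frac{\C_{t_o}(r,1)}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r=\infty\quad\text{if }a_o=0 .
\]
\end{theorem}

Monotonicity serves only to guarantee that solutions exist. Thus the condition of \cite{CHS} is exact where the phase is positive. Where the phase vanishes it is not.

\begin{example}
Let $p_*<p\le N<q$, $a(x)=|x|^{q-p}$, $x_o=0$ and $\Omega=B_1\setminus(\{0\}\cup\{2^{-j}e_1:j\ge1\})$. For $r<1/2$ the set $E_r$ is countable, so $\delta_p(r)=0$. However, $E_r$ meets the annulus $\{r/2<|x|<2r\}$, on which $a\ge(r/2)^{q-p}$. Morrey's inequality on this annulus gives $\C_{t_o}(r,1)\ge c\,r^{N-p}$. Hence $z_o$ is regular, although $\delta_p$ vanishes identically near $0$.
\end{example}

The last result shows that the restriction $m>p_*$ is needed.

\begin{theorem}\label{T3}
Let either $a\equiv0$ or $a\equiv1$, and suppose that $m\le p_*$. Let $\alpha=1$ if $m=p_*$, and let $\alpha\ge1$ be arbitrary if $m<p_*$. There are a bounded domain $\Omega$, a point $z_o\in S_T$, a constant $L$ and a measurable function $L^{-1}\le c(x,t)\le L$ such that
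\[
\int_0\delta_m(r)^\alpha\,\frac{dr}r=\infty,
\]
while the Cauchy-Dirichlet problem for
\begin{equation}\label{ceq}
\partial_tu-\dive\Big(c(x,t)\big(|\nabla u|^{p-2}+a|\nabla u|^{q-2}\big)\nabla u\Big)=0,
\end{equation}
with a suitable smooth datum, has a bounded solution that does not attain the datum at $z_o$.
\end{theorem}

For $a\equiv0$ this disproves the expectation stated in \cite{GL2}, for every $1<p\le p_*$. For $p<p_*$ it also shows that the exponent in \cite{GL2} must depend on the ellipticity constants.

\begin{remark}
Two questions are not settled here. If $a_o=0$ and \eqref{T} fails, we obtain only the sufficient conditions contained in Theorem \ref{T1}. The part of $\partial\Omega$ that the energy detects may then change with time, as in a non-cylindrical problem. We also do not know whether \eqref{W} remains necessary when $m\le p_*$.
\end{remark}

\subsection*{Structure of the paper}
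Section \ref{notation} fixes the notation. Section \ref{prelim} contains the local tools, among them an expansion of positivity for all $1<p<q$ that adapts the logarithmic argument of Chen and DiBenedetto \cite[Ch.~IV]{DiB}. In Section \ref{aux} we pass from capacity to positivity without a weak Harnack inequality. We compare a supersolution with a solution of prescribed mass, which we control by truncation estimates in the style of Boccardo and Gallou\"et \cite{BG}. Auxiliary problems with zero lateral data are also used in \cite{GL2}, and a mass-to-positivity estimate for the prototype is proved in \cite{AP}. Theorem \ref{T1} is proved in Section \ref{pf1}.

Theorem \ref{T2} is proved in Section \ref{pf2} by a variant of the iteration of \cite{KM}, whose parabolic versions are due to Liskevich, Skrypnik and Sobol \cite{LSS,LS}. We fix the increments of the levels in advance; a similar regularization of increments appears in \cite{AP}. Theorem \ref{T3} is proved in Section \ref{pf3}. The routine proofs are in the Appendix.

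\section{Notation}\label{notation}

\begin{itemize}
\item \emph{Constants.} The letter $\gamma$ stands for positive constants whose value may vary. In Sections \ref{prelim} and \ref{aux} they depend only on $N,p,q,C_1,C_2$, on the number $H$ in \eqref{H}, and on $a_o$ when $\mm=q$ below. In particular they do not depend on $A_o$ or $M$. Suprema are essential suprema, and $B_r=B_r(x_o)$.

\item \emph{Growth functions.} We abbreviate $\varphi(s)=\varphi(x,t,s)$, and set $G(s)=\varphi(s)/s$ and $\Phi(s)=s\,g(s)=s^p+a_os^q$. For $\lambda\ge1$, $0<\eps\le1$ and $s,s'>0$,
\begin{gather}
\lambda^{p-1}G(s)\le G(\lambda s)\le\lambda^{q-1}G(s),\label{dbl}\\
G(s)s'\le\eps\varphi(s)+\eps^{1-q}\varphi(s'),\qquad G(s)\le G(s')+\varphi(s)/s' .\label{young}
\end{gather}
Inequality \eqref{dbl} holds for $g$ as well.

\item \emph{Time scale.} At radius $r$ and level $k$ we set
\begin{equation}\label{theta}
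\theta(k)=\frac{k^2}{\Phi(k/r)}=\frac{kr}{g(k/r)},\qquad\text{so that}\qquad\theta(k)\le k^{2-p}r^p\le r^{\bar p}\quad\text{if }r\le k\le1 .
\end{equation}

\item \emph{Exponents.} Suppose $m>p_*$. We put $\mm=p$ if $p>p_*$, and $\mm=q$ otherwise. In the second case $a_o>0$, and we reduce $R_o$ so that $a\ge a_o/2$ in $Q_{R_o}$; this only changes the constant in \eqref{main}. In both cases
\begin{equation}\label{low}
g(\lambda s)\ge\gamma^{-1}\lambda^{\mm-1}g(s)\qquad\text{for }\lambda,s\ge1 .
\end{equation}
The inequality $\mm>p_*$ means $2-\mm<\mm/N$. So we can fix $\kappa,\beta\in(0,1)$ with
\begin{equation}\label{kappa}
\kappa\le\mm/N,\qquad2-\mm+\beta<\kappa,\qquad\beta q<\kappa .
\end{equation}
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Definition of solution}\label{defsol}
Fix a bounded Borel function $b(x)$ with $a(x,t)\le b(x)$ in $Q_{R_o}$, and let $\hat\varphi(x,s)=s^p+b(x)s^q$. For a bounded cylinder $D\times J$, let $\V_o(D\times J)$ be the completion of $C_o^\infty(D\times J)$ in the Luxemburg norm $\|\nabla v\|_{L^{\hat\varphi}}$. We write $v\in\V_{loc}$ if $\zeta v\in\V_o$ for all $\zeta\in C_o^\infty(D)$.

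Theorem \ref{T1} holds for every choice of $b$. A positive constant $b$ gives $\V_o=L^q(J;W^{1,q}_o(D))$, which is the setting of \cite{CHS}. Under \eqref{T} we take $b=L_oa(\cdot,t_o)$, which gives the natural energy space.

A \emph{weak solution} in $D\times J$ is a function $u\in C(J;L^2_{loc}(D))\cap\V_{loc}$ that satisfies \eqref{eq} in the sense of distributions. We say that $u=f$ on $Q_R\cap S_T$, for $f\in C(\overline{\Omega_T})$, if $\nabla u\in L^{\hat\varphi}(Q_R\cap\Omega_T)$ and $\zeta(u-f)\in\V_o(Q_R\cap\Omega_T)$ for all $\zeta\in C_o^\infty(B_R)$. A bounded function $w\in C(J;L^2_{loc}(D))\cap\V_{loc}$ is a \emph{supersolution} if there is a measurable field $\F$ with
\begin{equation}\label{super}
\partial_tw-\dive\F\ge0,\qquad\F\cdot\nabla w\ge C_1\varphi(|\nabla w|),\qquad|\F|\le C_2G(|\nabla w|).
\end{equation}

The space $\V_o$ is reflexive, and it is stable under truncation and under multiplication by Lipschitz functions. It contains every $v\in\V_{loc}$ with $\nabla v\in L^{\hat\varphi}$ that lies between $0$ and an element of $\V_o$. Since $b$ does not depend on $t$, Steklov averages converge in $\V_o$. Hence we may test with Lipschitz functions of a solution in the usual way, see \cite[Ch.~II]{DiB}.

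For the same reason, the Galerkin and monotonicity method \cite[Ch.~2]{Lions} gives the following standard fact.

\smallskip\noindent
(E) \emph{Let $\B$ be a monotone Carath\'eodory field satisfying \eqref{str} with $\hat\varphi$ in place of $\varphi$, for some constants. Let $f$ be Lipschitz, and let $\hh(x,t,v)$ be a bounded Carath\'eodory function, non-increasing in $v$. Then $\partial_tv-\dive\B(x,t,\nabla v)=\hh(x,t,v)$ has a unique solution $v\in C(\overline J;L^2(D))$ with $v-f\in\V_o(D\times J)$ and $v=f$ at the initial time.}

\subsection{Local Energy Estimates and Critical Mass}
In the rest of this section and in the next one, we fix $r,\mu>0$ and assume that on the time interval $J$ under consideration
\begin{equation}\label{H}
|a(x,t)-a_o|\le H\,(r/\mu)^{q-p}\qquad\text{in }B_{4r}\times J .
\end{equation}
It follows that
\begin{equation}\label{freeze}
(1+H)^{-1}\Phi(s)\le\varphi(x,t,s)\le(1+H)\Phi(s)\qquad\text{for }0\le s\le\mu/r .
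\end{equation}
The next three lemmas are proved in the Appendix. Except for \eqref{sob} with the exponent from \eqref{kappa}, the results of this section hold for all $1<p<q$.

\begin{lemma}\label{Lsob}
Let $0\le v\in W^{1,p}_o(B_{4r})$ and $t\in J$. With $\kappa$ as in \eqref{kappa} and $r/4\le\lambda\le\mu$,
\begin{equation}\label{sob}
\Phi\Big(\frac\lambda r\Big)\Big(\frac{|\{v\ge\lambda\}|}{r^N}\Big)^{1-\kappa}\le\frac{\gamma}{r^N}\int\varphi(x,t,|\nabla v|)\,dx .
\end{equation}
With $1/N$ in place of $\kappa$, the inequality holds for all $0<\lambda\le\mu$.
\end{lemma}

\begin{lemma}[Energy estimate]\label{Len}
Let $w\ge0$ be a supersolution, let $l>0$, and let $0\le\zeta\le1$ be Lipschitz with compact support in $x$. Then, with double integrals taken over $t_1<t<t_2$,
\begin{equation}\label{en}
\int(l-w)_+^2\zeta^q\,dx\Big|_{t_1}^{t_2}+\frac1\gamma\iint_{\{w<l\}}\varphi(|\nabla w|)\zeta^q\le\gamma\iint_{\{w<l\}}\big(\varphi(l|\nabla\zeta|)+l^2|\partial_t\zeta|\big).
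\end{equation}
\end{lemma}

\begin{lemma}[Critical mass]\label{Ldg}
For each $\eps\in(0,1)$ there is $\nu(\eps)>0$ with the following property. Let $0<l\le\mu$, and let $w\ge0$ be a supersolution in $P=B_{2r}\times(t_1-\theta(l),t_1]$. If $|\{w<l\}\cap P|\le\nu(\eps)\,r^N\theta(l)$, then $w\ge(1-\eps)l$ a.e.\ in $B_r\times(t_1-\theta(l)/2,t_1)$.
\end{lemma}

\subsection{Expansion of Positivity}
When measure information is available at every time, the degenerate, singular and mixed cases can be treated together.

\begin{lemma}\label{Lexp}
For each $\alpha>0$ there are $\Gamma>1$ and $c\in(0,1)$ with the following property. Let $0<k\le\mu$ and $J=(t_1-\Gamma\theta(k),t_1]$. Let $w\ge0$ be a supersolution in $B_{4r}\times J$ such that
\[
|\{w(\cdot,t)\ge k\}\cap B_{2r}|\ge\alpha r^N\qquad\text{for all }t\in J .
\]
Then $w\ge ck$ a.e.\ in $B_r\times(t_1-c\theta(k),t_1)$.
\end{lemma}

\begin{proof}
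Here the constants may depend on $\alpha$. Let $\zeta(x)=\min\{1,(3-|x-x_o|/r)_+\}$, and let $\pi$ be the probability measure proportional to $\zeta^qdx$. Choose $\nu_1>0$ so that $\pi(S)\le2\nu_1$ implies $|S\cap B_{2r}|\le\nu(1/2)r^N$.

\step{STEP 1 - A differential inequality.}
For $0<l\le k$ and $n\in\mathbb N$ put $l_j=2^{-j}l$ and
\[
\Psi(s)=\sum_{j=0}^{n-1}\frac{(l_j-s)_+^2}{\Phi(l_j/r)},\qquad\text{so that}\qquad\Psi(0)=\sum_{j=0}^{n-1}\theta(l_j).
\]
Summing \eqref{en} and using \eqref{freeze}, we get in the sense of distributions
\[
\frac d{dt}\int\Psi(w)\,d\pi+\frac1\gamma\sum_{j=0}^{n-1}\int_{\{w<l_j\}}\frac{\varphi(|\nabla w|)}{\Phi(l_j/r)}\,d\pi\le\gamma n .
\]
Let $v=\min\{n,\log_2^+(l/w)\}$. On $\{l_{j+1}<w<l_j\}$, \eqref{dbl} and \eqref{freeze} give
\[
r^p|\nabla v|^p\le\gamma\Big(1+\frac{\varphi(|\nabla w|)}{\Phi(l_j/r)}\Big).
\]
At each time, $v$ vanishes on a subset of $B_{2r}$ of measure at least $\alpha r^N$. The super-level sets of $\zeta^q$ are balls between $B_{2r}$ and $B_{3r}$. Applying Poincar\'e's inequality on each of them and integrating over the levels, we obtain $\int v^pd\pi\le\gamma r^p\int|\nabla v|^pd\pi$. Therefore
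\[
\frac d{dt}\int\Psi(w)\,d\pi\le\gamma n-\gamma^{-1}n^p\,\pi(w\le l_n).
\]
Since $p>1$, we can fix $n$, independent of $l$, so that the right-hand side is at most $-1$ whenever $\pi(w\le l_n)\ge\nu_1$.

\step{STEP 2 - Shrinking the sub-level sets.}
Suppose that $\pi(w(\cdot,t)<l)\le y$ for all $t\in(s,t_1]$, where $y\ge2\nu_1$. The function $F(t)=\Psi(0)^{-1}\int\Psi(w)\,d\pi$ is continuous, with values in $[0,1]$. As $\Psi$ is convex and $\Psi(l)=0$, we have $\Psi(l_n)\le(1-2^{-n})\Psi(0)$. So at any time at which $\pi(w\le l_n)<\nu_1$,
\[
F(t)\le(1-2^{-n})y+2^{-n}\nu_1\le(1-2^{-n-1})y=:y'.
\]
By Step 1, $F'\le-1/\Psi(0)$ on the open set $\{F>y'\}$. Hence $F\le y'$ for $t>s+\Psi(0)$.

On $\{w<\eps l_n\}$ we have $\Psi(w)\ge(1-\eps)^2\Psi(0)$. For a small $\eps=\eps(n)$ we conclude that
\[
\pi(w(\cdot,t)<\eps2^{-n}l)\le(1-2^{-n-2})\,y\qquad\text{for }s+\Psi(0)<t\le t_1 .
\]
Start from $l=k$ and $y=1$. After a fixed number of repetitions we reach a level $l_*=c_*k$ with $\pi(w<l_*)\le2\nu_1$. All the levels used lie in $[c_*k,k]$, so their time scales are comparable to $\theta(k)$. If $\Gamma$ is large, the last bound therefore holds on $(t_1-\theta(l_*),t_1]$, and Lemma \ref{Ldg} concludes the proof.
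\end{proof}

\section{Geometric Setting and Auxiliary Results}\label{aux}

\subsection{Extension across the boundary}
A function $w$ on $B_R\times J$ is said to \emph{equal $\mu$ on $E$} if $\zeta(\mu-w)\in\V_o((\Omega\cap B_R)\times J)$ for all $\zeta\in C_o^\infty(B_R)$. The following lemma is well known for standard growth \cite[Lemma~2.1]{GLL}; the proof is recalled in the Appendix.

\begin{lemma}\label{Lext}
Let $u$ be a bounded weak solution in $(\Omega\cap B_R)\times J$, and suppose that $\zeta(u-l)_+\in\V_o$ for all $\zeta\in C_o^\infty(B_R)$. Then $w=\mu-(u-l)_+$, extended by $\mu$, is a supersolution in $B_R\times J$ that equals $\mu$ on $E$. The hypothesis holds if $u=f$ on $Q_R\cap S_T$, $J\subset I_R$ and $l>\sup_{Q_R\cap S_T}f$.
\end{lemma}

\subsection{A monotone operator attached to a supersolution}
We adapt the classical device of letting the coefficients of an auxiliary equation depend on a given solution. It provides a comparison principle even when $\A$ is not monotone.

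\begin{lemma}\label{Lmon}
Let $w$ and $\F$ satisfy \eqref{super}. There is a monotone Carath\'eodory field $\B$ with $\B(x,t,\nabla w)=\F$ that satisfies \eqref{str} with constants depending only on $C_1,C_2,q$.
\end{lemma}

\begin{proof}
Let $\B_o(\xi)=\frac12C_1G(|\xi|)\xi/|\xi|$ and $\mathbf P=\F-\B_o(\nabla w)$. Then $\mathbf P\cdot\nabla w\ge\frac12C_1\varphi(|\nabla w|)$ and $|\mathbf P|\le\gamma G(|\nabla w|)$. With $\chi(s)=\operatorname{sign}(s)\min\{1,|s|^{q-1}\}$, define
\[
\B(\xi)=\B_o(\xi)+\chi\Big(\frac{\mathbf P\cdot\xi}{\mathbf P\cdot\nabla w}\Big)\mathbf P,
\]
where the last term is $0$ at points with $\nabla w=0$. That term is monotone in $\xi$, has non-negative product with $\xi$, and equals $\mathbf P$ at $\xi=\nabla w$. By \eqref{dbl}, its modulus is at most $\gamma G(|\nabla w|)\min\{1,(|\xi|/|\nabla w|)^{q-1}\}\le\gamma G(|\xi|)$.
\end{proof}

\subsection{Capacity estimates}
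From now on $m>p_*$, and \eqref{H} holds with $H=1$.

\begin{lemma}\label{Lmass}
There are $K>1$ and $c_o,\alpha\in(0,1)$ with the following property. Let $r\le k\le\mu$ and $J=(t_1-\theta(k),t_1]$. Let $0\le w\le\mu$ be a supersolution in $B_{4r}\times J$ that equals $\mu$ on $E$. If
\begin{equation}\label{capK}
\C_t(r,\mu)\ge K\mu\,r^{N-1}g(k/r)\qquad\text{for all }t\in J,
\end{equation}
then $|\{w(\cdot,t_1)\ge c_ok\}\cap B_{2r}|\ge\alpha r^N$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(k)$. Let $\tau\in(0,1/4)$ be chosen below, and translate time so that $t_1=2\tau\theta$. Take $\B$ from Lemma \ref{Lmon} and put
\[
\B_\eps(\xi)=\B(\xi)+\eps b(x)|\xi|^{q-2}\xi .
\]
This field satisfies \eqref{str}, with constants independent of $\eps$, for the phase $a+\eps b$. For small $\eps$ this phase satisfies \eqref{H} with $H=2$. We denote the corresponding functions by $\varphi_\eps\ge\varphi$ and $G_\eps$.

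Let $\eta\in C_o^\infty(B_{3r/2})$ with $0\le\eta\le1$ and $\eta=1$ on $\overline{B_r}$. For $n\in\mathbb N$ and $0<s\le\tau\theta$, fact (E) provides a solution to
\[
\partial_tv-\dive\B_\eps(\nabla v)=\hh:=n\,\mathbf 1_{\{t<s\}}(\eta w-v_+)_+\quad\text{in }B_{2r}\times(0,t_1),
\]
with zero initial and lateral values. Testing with $v_-$ and $(v-\mu)_+$ gives $0\le v\le\mu$. Let $\M=\iint\hh$. Testing with $\min\{v,\lambda\}$ gives
\begin{equation}\label{trunc}
\iint_{\{v<\lambda\}}\varphi_\eps(|\nabla v|)\le\gamma\lambda\M\quad(\lambda>0),\qquad\qquad\sup_t\int v\,dx\le\M,
\end{equation}
where the second bound follows on dividing by $\lambda$ and letting $\lambda\downarrow0$.

\step{STEP 1 - Prescribing the mass.}
We claim that, for a suitable $K=K(\tau)$, we can choose $n$ and $s$ so that $\M=kr^N$. Take $s=\tau\theta$ and suppose that $\M<kr^N$ for every $n$. Then the set $S_n=\{\eta w-v>\mu/2,\ t<s\}$ has measure at most $2kr^N/(n\mu)$, which tends to $0$.

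The function $\tilde v=\max\{v,\eta w-\mu/2\}$ is a limit in $\V_o$ of Lipschitz functions that have compact support in $B_{2r}$ and are at least $\mu/2$ on $E_r$. Moreover $\C_t(r,\mu/2)\ge2^{-q}\C_t(r,\mu)$. By \eqref{capK}, \eqref{theta} and \eqref{trunc},
\[
2^{-q}\tau K\mu kr^N\le\int_0^s\!\!\int\varphi(|\nabla\tilde v|)\le\gamma\mu kr^N+\iint_{S_n}\varphi(|\nabla(\eta w)|).
\]
If $K>2^q\gamma/\tau$, this fails for large $n$. So $\M\ge kr^N$ for some $n$, and we decrease $s$ until $\M=kr^N$.

\step{STEP 2 - The mass stays in the ball.}
Let $\lambda_i=2^ik$ for $i\ge0$; only the levels $\lambda_i\le\mu$ matter. By \eqref{trunc}, $|\{v(\cdot,t)\ge\lambda_i\}|\le2^{-i}r^N$. Apply \eqref{sob} to $\min\{v,\lambda_i\}$, integrate in time and use \eqref{trunc}. This yields the space-time bound
\begin{equation}\label{tail}
g(\lambda_i/r)\,|\{v\ge\lambda_i\}|\le\gamma\,2^{-i\kappa}kr^{N+1}.
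\end{equation}
We now use the second inequality in \eqref{young}, with $s'=\Lambda k/r$, $\Lambda\ge1$, on $\{v<\lambda_{i_o}\}$, and with $s'=2^{i\beta}\lambda_i/r$ on $\{\lambda_i\le v<\lambda_{i+1}\}$ for $i\ge i_o$. By \eqref{dbl}, \eqref{freeze}, \eqref{trunc} and \eqref{tail},
\[
\iint G_\eps(|\nabla v|)\le\gamma kr^{N+1}\Big(\Lambda^{q-1}\tau+\frac{2^{i_o}}\Lambda+\sum_{i\ge i_o}\big(2^{i(\beta(q-1)-\kappa)}+2^{-i\beta}\big)\Big).
\]
The bracket is as small as we wish if we choose first $i_o$, then $\Lambda$, and then $\tau$. Test the equation with a cut-off $\zeta(x)\in C_o^\infty(B_{2r})$ equal to $1$ on $B_{3r/2}$. For a fixed $\tau$ chosen in this way we get
\begin{equation}\label{stay}
\int v(\cdot,t_1)\,dx\ge\M-\frac\gamma r\iint G_\eps(|\nabla v|)\ge\frac34kr^N .
\end{equation}
This also fixes $K$.

\step{STEP 3 - The mass does not concentrate.}
By \eqref{tail} and \eqref{low},
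\[
\iint(v-\lambda_{i_1})_+\le\sum_{i\ge i_1}\lambda_i|\{v\ge\lambda_i\}|\le\gamma kr^N\theta\sum_{i\ge i_1}2^{i(2-\mm-\kappa)},
\]
and the series converges by \eqref{kappa}. On $(\tau\theta,2\tau\theta)$ the source vanishes, so $\int(v-\lambda_{i_1})_+dx$ is non-increasing there. For a fixed large $i_1$ its value at $t_1$ is thus at most $kr^N/4$. With \eqref{stay},
\begin{equation}\label{minv}
\int\min\{v(\cdot,t_1),\lambda_{i_1}\}\,dx\ge\frac12kr^N .
\end{equation}

\step{STEP 4 - Comparison.}
Test the equation for $v$ and the inequality for $w$ with $(v-w)_+$. Since $\hh=0$ where $v>w$, and $\B$ is monotone with $\B(\nabla w)=\F$,
\[
\frac12\int(v-w)_+^2(\cdot,t_1)\,dx\le-\eps\iint b\,|\nabla v|^{q-2}\nabla v\cdot\nabla(v-w)_+\le\eps\iint b\,|\nabla w|^q .
\]
As $\eps\downarrow0$, \eqref{minv} passes to $w$ on $B_{2r}$. The conclusion follows with $c_o=1/(4|B_2|)$ and $\alpha=2^{-i_1-2}$.
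\end{proof}

Lemma \ref{Lmass} can be applied at every time of a longer interval. Combining it with Lemma \ref{Lexp} at the level $c_ok$, we obtain the following.

\begin{proposition}\label{Ppos}
There are $K,\Gamma>1$ and $c\in(0,1/2)$ with the following property. Let $r\le k\le\mu$ and $J=(t_1-\Gamma\theta(k),t_1]$, and assume \eqref{H} with $H=1$ and \eqref{capK}. If $0\le w\le\mu$ is a supersolution in $B_{4r}\times J$ that equals $\mu$ on $E$, then $w\ge ck$ a.e.\ in $B_r\times(t_1-c\theta(k),t_1)$.
\end{proposition}

\section{Proof of Theorem \ref{T1}}\label{pf1}

\subsection{Accommodation of the phase}
Take $K,\Gamma,c$ from Proposition \ref{Ppos}, and recall that they do not depend on $A_o$ or $M$. Fix $\sigma\le1/4$ with $\sigma^{-\bar p}\ge\Gamma+1$. Then fix $\eps_o,c_1\in(0,1)$ such that
\[
2M\eps_o\le1,\qquad A_o(2M\eps_o/\sigma)^{q-p}\le1,\qquad c_1\le\eps_o,\qquad Kc_1^{p-1}\le\eps_o^{q-1}.
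\]
Let $l>\sup_{Q_R\cap S_T}f$, and set $\mu(r)=\sup_{Q_r\cap\Omega_T}(u-l)_+\le2M$ and $y(r)=(\mu(r)-h)_+$.

\subsection{The Iteration, One Step}
We claim that, with $c_2=cc_1$,
\begin{equation}\label{onestep}
y(r)\le(1-c_2d(r))\,y(r/\sigma)+2\Lambda r\qquad\text{for }r\le\sigma R .
\end{equation}
We may assume that $\mu:=\mu(r/\sigma)>h$. Put $\mu'=\eps_o\mu\le1$ and $k=c_1(\mu d(r)-\Lambda r)\le\mu'$. By Lemma \ref{Lext},
\[
w=\mu'-(u-l-\mu+\mu')_+
\]
is a supersolution in $Q_{r/\sigma}$, with $0\le w\le\mu'$, that equals $\mu'$ on $E$. By \eqref{A} and the choice of $\eps_o$, condition \eqref{H} holds in $Q_{r/\sigma}$ at the height $\mu'$, with $H=1$.

Suppose that $k\ge r$. For $t\in I_{r/\sigma}$, \eqref{density}, \eqref{hypd} and \eqref{dbl} give
\[
\C_t(r,\mu')\ge\eps_o^q\,\C_t(r,\mu)\ge\eps_o^{q-1}\mu'r^{N-1}g\Big(\frac k{c_1r}\Big)\ge K\mu'r^{N-1}g(k/r).
\]
By \eqref{theta}, $(t_1-\Gamma\theta(k),t_1]\subset I_{r/\sigma}$ for every $t_1\in I_r$. Proposition \ref{Ppos} gives $w\ge ck$ in $Q_r$, that is, $\mu(r)\le\mu-ck$. If instead $k<r$, then trivially $\mu(r)\le\mu-ck+r$. In both cases \eqref{onestep} follows.

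\subsection{Conclusion of the proof}
For $\rho>\sigma^2R$, estimate \eqref{main} is trivial. Otherwise choose $n\ge1$ with $\sigma^{n+2}R<\rho\le\sigma^{n+1}R$. Averaging over $s\in(\sigma R,R)$ with respect to $ds/s$, we find an $s$ such that
\[
\sum_{j=1}^nd(\sigma^js)\ge\frac1{\log(1/\sigma)}\int_{\sigma^{n+1}R}^{\sigma R}d(r)\frac{dr}r\ge\frac1{\log(1/\sigma)}\int_\rho^Rd(r)\frac{dr}r-2 .
\]
Iterate \eqref{onestep} along the radii $\sigma^js$. Since $e^{c_2d}\le2$ and $y(s)\le\omega_R$,
\[
y(\rho)\le y(\sigma^ns)\le\Big(\omega_R+2\Lambda R\sum_{j\ge1}(2\sigma)^j\Big)\exp\Big\{-c_2\sum_{j=1}^nd(\sigma^js)\Big\}.
\]
Letting $l\downarrow\sup_{Q_R\cap S_T}f$, we obtain the required upper bound for $u-f(z_o)$. The lower bound follows by considering $-u$. \qed

\subsection{Proof of Corollary \ref{C1}}
Let $r,t,\mu$ be as in \eqref{hypd}, with $h=0$, and let $\omega$ be admissible for $\C_t(r,\mu)$. Put $s=\mu\delta_p(r)/r$. By the definition of $\delta_p$ and H\"older's inequality, and because $\delta_p\le1$ and $(p-1)q/p\le q-1$,
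\[
\int|\nabla\omega|^p\,dx\ge\gamma^{-1}\mu r^{N-1}s^{p-1},\qquad\int|\nabla\omega|^q\,dx\ge\gamma^{-1}\mu r^{N-1}s^{q-1}.
\]
In $Q_{r/\sigma}$ we have $a\ge a_-:=(a_o-A_o(r/\sigma)^{q-p})_+$. Since $s\le2M/r$, we also have $a_os^{q-1}\le a_-s^{q-1}+\gamma s^{p-1}$. Hence $\C_t(r,\mu)\ge\gamma^{-1}\mu r^{N-1}g(s)$, and so $\delta(r,t,\mu)\ge\delta_p(r)/\gamma$. This proves \eqref{estp}.

For \eqref{estq} we have $a\ge a_o/2$ in $Q_R$. Thus $\C_t(r,\mu)\ge\gamma^{-1}a_o\mu r^{N-1}s^{q-1}$, where now $s=\mu\delta_q(r)/r$. Let $s_o=a_o^{-1/(q-p)}$. If $s\ge s_o$, then $g(s)\le2a_os^{q-1}$, and so $\delta(r,t,\mu)\ge\delta_q(r)/\gamma$. Otherwise $\mu\delta_q(r)\le s_or$. Hence \eqref{hypd} holds with $d=\delta_q/\gamma$ and $\Lambda=1+s_o$. \qed

\section{Proof of Theorem \ref{T2}}\label{pf2}

\subsection{Sufficiency}
Fix $h>0$. By \eqref{T}, for $h<\mu\le2M$ and $t\in I_{R_o}$ the capacity $\C_t(r,\mu)$ is at least a constant multiple of $\C_{t_o}(r,1)$. So \eqref{hypd} holds with $d=c(h)\delta_\varphi\le1$, where $c(h)>0$ does not depend on $r$. In \eqref{main} let $\rho\downarrow0$, then $R\downarrow0$, and then $h\downarrow0$. This shows that $z_o$ is regular.

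If $a_o=0$, the explicit form of \eqref{W} is just \eqref{density}. If $a_o>0$, the proof of \eqref{estq} gives $\delta_q\le C(\delta_\varphi+r)$ for small $r$, with $C$ depending also on $a_o$. The inequality $s^p\le1+s^q$ gives $\delta_\varphi\le C(\delta_q+r)$. So the two integrals diverge together.

\subsection{Necessity, the Iteration Step}
In the rest of this section the constants depend also on $A_o$ and $L_o$. For $4r\le R_o$, condition \eqref{H} holds in $Q_{4r}$ with $\mu=2$ and $H=8^{q-p}A_o$.

Put $\bar\delta(r)=\delta_\varphi(r)+r$ and suppose that $\bar\delta(r)\le1$. By \eqref{density} there is a Lipschitz function $0\le\omega\le1$, with compact support in $B_{2r}$ and equal to $1$ on $E_r$, such that
\[
\int\varphi(x,t_o,|\nabla\omega|)\,dx\le\E:=r^{N-1}g(\bar\delta/r).
\]
Let $D=\{\omega\ge1/4\}$. By \eqref{sob} and \eqref{low}, $(|D|/r^N)^{1-\kappa}\le\gamma\,g(\bar\delta/r)/g(1/r)\le\gamma\bar\delta^{\,\mm-1}$. Since $\mm-1>1-\kappa$, we obtain
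\begin{equation}\label{D}
\Phi(1/r)|D|\le\gamma\E,\qquad|D|\le\gamma\bar\delta\,r^N .
\end{equation}

Given a function $v$, a level $l$ and an increment $d$, set $\theta=\theta(d)$, $P=B_r\times(t_o-\theta,t_o)$, $z=(v-l)_+/d$, and
\[
\G(z)=\mathbf 1_{\{z>0\}}\Big(1+z+(1+z)^{\beta(q-1)}\frac{g((1+z)d/r)}{g(d/r)}\Big),\qquad Y(r,l,d)=\frac1{r^N\theta}\iint_P\G(z).
\]

\begin{lemma}\label{Lkm}
There are $y_*\in(0,|B_1|)$ and $K_*>1$ with the following property. Let $4r\le R_o$, $K_*\bar\delta(r)\le d\le1$, $0\le l\le1$ and $d/2\le d'\le2d$. Let $0\le v\le1$ be a weak solution in $(\Omega\cap B_{4r})\times(t_o-2\theta,t_o]$ whose extension by $1$ equals $1$ on $E$. Then
\[
Y(r,l,d)\le y_*\qquad\Longrightarrow\qquad Y(r/16,l+d,d')\le y_* .
\]
Moreover, the time scale $\theta'$ belonging to $(r/16,d')$ satisfies $\theta/\gamma\le\theta'\le\theta/2$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{dbl}, since $\theta'\le4d^2/\Phi(8d/r)\le4\cdot8^{-p}\theta$. Write $Y=Y(r,l,d)$ and $\M=\theta\E+|D|$. By \eqref{theta}, \eqref{dbl} and \eqref{D},
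\begin{equation}\label{Msmall}
\M\le\gamma\,(K_*^{1-p}+K_*^{-1})\,d\,r^N .
\end{equation}
Put $X=Y+\M/(dr^N)$.

\step{STEP 1 - Energy near the complement.}
By Lemma \ref{Lext}, applied to $1-v$, the function $v$ is a supersolution in the full cylinder. Use \eqref{en} at the level $1$. As cut-off take the product of $\min\{1,(4\omega-1)_+\}$ and a function of time that rises from $0$ to $1$ on $(t_o-2\theta,t_o-\theta)$. By \eqref{T},
\[
\int_{t_o-\theta}^{t_o}\int_{\{\omega\ge1/2\}}\varphi(|\nabla v|)\le\gamma\M .
\]
Let $\bar\omega=(2\omega-1)_+$. Then \eqref{young}, \eqref{freeze} and \eqref{D} give
\begin{equation}\label{flux}
\iint_PG(|\nabla v|)\big(|\nabla\bar\omega|+\bar\omega/r\big)\le\gamma\M .
\end{equation}

\step{STEP 2 - Energy above the level $l$.}
Let $\psi(s)=1-(1+s)^{-\beta}$, $\Psi(s)=\int_0^s\psi$ and $\psi_*=\psi((1-l)/d)\le1$. Let $\zeta$ be a standard cut-off that vanishes near the parabolic boundary of $P$ and equals $1$ on $P'=B_{r/2}\times(t_o-\theta/2,t_o)$. The function
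\[
\big(\psi(z)-\psi_*\bar\omega\big)\zeta^q=\big(\psi(z)-\psi_*\big)\zeta^q+\psi_*(1-\bar\omega)\zeta^q
\]
belongs to $\V_o(P\cap\Omega_T)$, so we may test the equation with it. The terms containing $\bar\omega$ are at most $\gamma\M$. For the one with the time derivative, integrate by parts and use $|\{\bar\omega>0\}|\le|D|$; for the others use \eqref{flux}. Hence
\begin{multline*}
d\sup_t\int\Psi(z)\zeta^q\,dx+\frac1d\iint_{\{z>0\}}\psi'(z)\varphi(|\nabla v|)\zeta^q\\
\le\frac{\gamma d}\theta\iint_Pz+\frac\gamma r\iint_P\psi(z)G(|\nabla v|)\zeta^{q-1}+\gamma\M .
\end{multline*}
To the last integrand apply the first inequality in \eqref{young}, with $s'=d\psi/(r\psi')$ and $\eps$ a small multiple of $\zeta$. One part is absorbed on the left. Since $d(1+z)\le2$, by \eqref{dbl} and \eqref{freeze} the other part is at most
\[
\frac\gamma r\,\psi(z)\,G\Big(\frac{d\psi(z)}{r\psi'(z)}\Big)\le\frac\gamma r\,g(d/r)\,\G(z)=\frac{\gamma d}\theta\,\G(z).
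\]
The left-hand side is therefore at most $\gamma dr^NX$. For $\lambda\ge1$ and $t\in(t_o-\theta/2,t_o)$ it follows that
\begin{equation}\label{two}
|\{z(\cdot,t)\ge\lambda\}\cap B_{r/2}|\le\gamma r^NX/\lambda,\qquad\iint_{P'\cap\{0<z<\lambda\}}\varphi(|\nabla v|)\le\gamma\lambda^{1+\beta}d^2r^NX .
\end{equation}

\step{STEP 3 - The gain.}
Let $1\le\lambda\le1/d$; for larger $\lambda$ the set $\{z\ge\lambda\}$ is empty. Take a cut-off $\eta\in C_o^\infty(B_{r/2})$ equal to $1$ on $B_{r/4}$, and put $V=d\,(\min\{z,\lambda\}-\lambda/2)_+\,\eta$. The definition of $\G$ gives $\Phi(\lambda d/r)|\{z>\lambda/2\}\cap P|\le\gamma\lambda d^2r^NY$. With \eqref{two}, this yields
\[
\iint_{P'}\varphi(|\nabla V|)\le\gamma\lambda^{1+\beta}d^2r^NX .
\]
Apply \eqref{sob} to $V$ at the level $\lambda d/2$, use the first bound in \eqref{two}, and integrate in time. With $P''=B_{r/4}\times(t_o-\theta/2,t_o)$, we get
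\[
\frac{g(\lambda d/r)}{g(d/r)}\,\frac{|\{z\ge\lambda\}\cap P''|}{r^N\theta}\le\gamma\lambda^{\beta-\kappa}X^{1+\kappa}.
\]
The cylinder of $Y(r/16,l+d,d')$ lies in $P''$, and its integrand vanishes where $z\le1$. On $\{\lambda\le z<2\lambda\}$, by \eqref{dbl} and \eqref{low}, that integrand is at most
\[
\gamma\big(\lambda^{2-\mm}+\lambda^{\beta(q-1)}\big)\,g(\lambda d/r)/g(d/r).
\]
Summing over $\lambda=2^i$ and using \eqref{kappa}, we arrive at $Y(r/16,l+d,d')\le\gamma X^{1+\kappa}$. Choose $y_*$ so that $\gamma(2y_*)^{1+\kappa}\le y_*$. Then choose $K_*$ in \eqref{Msmall} so that $\M\le y_*dr^N$.
\end{proof}

\subsection{Conclusion of the proof}
Suppose that $\A$ is monotone and that \eqref{W} fails. By Fubini's theorem there is an $s$ with $\sum_j\bar\delta(16^{-j}s)<\infty$. For a large $n$ put $r_j=16^{-n-j}s$ for $j\ge-1$, and for $j\ge0$ define
\[
d_j=2^{-j-5}+K_*\sum_{i\ge0}2^{-|i-j|}\bar\delta(r_i),\qquad l_0=\frac18,\qquad l_{j+1}=l_j+d_j .
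\]
Then $d_j\ge K_*\bar\delta(r_j)$ and $d_j/2\le d_{j+1}\le2d_j$. If $n$ is large, then $\sum_jd_j\le1/8$, so $l_j\le1/4$. Let $\theta_j$ and $P_j$ be the time scale and the cylinder belonging to $(r_j,d_j)$.

Take $\omega,\E,D$ as in \eqref{D} for the radius $r_{-1}$, and set
\[
f(x,t)=\min\Big\{1,\frac{(t-t_o+3\theta_0)_+}{\theta_0}\Big\}\,(2\omega(x)-1)_+ .
\]
By (E) and \eqref{T}, equation \eqref{eq} has a solution $v$ in $Q_{R_o}\cap\Omega_T$ with initial and lateral datum $f$. It satisfies $0\le v\le1$ and vanishes for $t\le t_o-3\theta_0$. We extend it by $f$, so that it equals $1$ on $E$ in $B_{r_{-1}}\times(t_o-2\theta_0,t_o]$. Testing with $v-f$, and using \eqref{D} and $d_0\ge1/32$,
\[
\sup_{t\le t_o}\int(v-f)^2\,dx\le\gamma\big(\theta_0\E+|D|\big)\le\gamma\big(\bar\delta(r_{-1})^{p-1}+\bar\delta(r_{-1})\big)r_0^N .
\]
Since $f=0$ outside $D$, it follows that $|\{v>1/8\}\cap P_0|/|P_0|\to0$ as $n\to\infty$. The integrand of $Y(r_0,l_0,d_0)$ is bounded independently of $n$, because $z\le32$. So we can fix $n$ with $Y(r_0,l_0,d_0)\le y_*$.

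By Lemma \ref{Lkm}, $Y(r_j,l_j,d_j)\le y_*$ for all $j$. As $\G\ge1$ on $\{v>l_j\}$ and $y_*<|B_1|$, we have $v\le1/4$ on a subset of $P_j$ of positive measure. This subset lies in $\Omega_T$, because $v=1$ on $E$. The cylinders $P_j$ shrink to $z_o$ and $f(z_o)=1$, so $z_o$ is not regular. \qed

\begin{remark}
If \eqref{T} holds in all of $\Omega_T$, the same proof gives a solution of the Cauchy-Dirichlet problem in $\Omega_T$, with Lipschitz datum, that is discontinuous at $z_o$.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{pf3}

Now $a$ is constant and $1<m\le p_*<2$. Put $n_m=(N-m)/(m-1)$. Then $n_m\ge N$, with equality exactly when $m=p_*$. Outside the unit ball the stationary potential for $m$-growth is $|x|^{-n_m}$. We first show that a time-dependent coefficient can make the potential much smaller than this at a prescribed instant.

\subsection{Radial profiles}

\begin{lemma}\label{Lrad}
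If $m<p_*$, fix $n>n_m$ and let $w(R)=2R^{-n}$. If $m=p_*$, let $w(R)=3R^{-N}/\log R$. There is a constant $L_1$ such that for every $R\ge3$ there are positive, locally Lipschitz functions $W(r,t)$ and $\Theta(r,t)$ on $[1,\infty)\times(-\infty,0]$ with $W(1,t)\ge1$, $W(R,0)=w(R)$ and, almost everywhere,
\[
\partial_rW<0,\qquad r^{N-1}\partial_tW+\partial_r\Theta\ge0,\qquad L_1^{-1}\le\frac{\Theta}{r^{N-1}|\partial_rW|^{m-1}}\le L_1 .
\]
\end{lemma}

\begin{proof}
\emph{Case $m<p_*$.} Put $\lambda=(n-n_m)(m-1)$, $\nu=n(2-m)-m$ and $\varsigma=(n-n_m)/\nu$. Then $\nu>n_m-N>0$ and $\nu+\lambda=n-N$. With $y=|t|r^\nu$, set $W=r^{-n}F(y)$ and $\Theta=r^{-\lambda}P(y)$, where
\[
F=2-y,\quad P=\frac1\lambda\quad(y\le1);\qquad\quad F=y^\varsigma,\quad P=y^{\lambda/\nu}\Big(\frac1\lambda+\frac\varsigma\nu\int_1^ys^{\varsigma-2-\lambda/\nu}ds\Big)\quad(y\ge1).
\]
The integral is bounded, since $\varsigma-1-\lambda/\nu=(N-n_m)/\nu<0$. Direct differentiation gives
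\[
r^{N-1}\partial_tW+\partial_r\Theta=r^{-\lambda-1}\big(\nu yP'-\lambda P-F'\big)=0,\qquad-\partial_rW=r^{-n-1}(nF-\nu yF').
\]
The factor $nF-\nu yF'$ equals $n(2-y)+\nu y$ for $y<1$, and $n_my^\varsigma$ for $y>1$. Since $\varsigma(m-1)=\lambda/\nu$, both $\Theta$ and $r^{N-1}|\partial_rW|^{m-1}$ are comparable to $r^{-\lambda}\max\{1,y\}^{\lambda/\nu}$. Finally $F\ge1$ and $F(0)=2$.

\emph{Case $m=p_*$.} Let $X=\log R$. Let $s(t)\ge3$ solve $s'=-X^{2-m}s^{m-2}$ for $t\le0$, with $s(0)=3$. With $y=(\log r-X)/s$, set
\[
W=\frac sX\,r^{-N}F(y),\qquad\Theta=\Big(\frac sX\Big)^{m-1}P(y),
\]
where
\[
(F,P)=\begin{cases}\big(2|y|-|y|^{m-2},\ |y|^{m-1}\big),&y\le-1,\\ (1,\ 2+y),&|y|\le1,\\ (y,\ 3y^{m-1}),&y\ge1 .\end{cases}
\]
Then
\[
r^{N-1}\partial_tW+\partial_r\Theta=X^{1-m}s^{m-2}r^{-1}\big(P'-F+yF'\big).
\]
On the three intervals the last factor equals $(4-2m)|y|^{m-2}$, $0$ and $3(m-1)y^{m-2}$, so it is non-negative. Next, $-\partial_rW=X^{-1}r^{-N-1}(NsF-F')$, and $|F'|\le3\le sF$. Since $(N+1)(m-1)=N-1$, the quantity $r^{N-1}|\partial_rW|^{m-1}$ is comparable to $(sF/X)^{m-1}$, and hence to $\Theta$. The constants do not depend on $R$. Finally $F\ge|y|$ gives $W(1,t)\ge1$, and $W(R,0)=3R^{-N}/X$.
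\end{proof}

\subsection{The domain and the coefficient}
We translate so that $z_o=(0,0)$. If $m<p_*$, take $n=2\alpha n_m$ and $R_j^{-\alpha n_m}=1/(j+j_o)$. If $m=p_*$, take $R_j^{-N}=1/((j+j_o)\log(j+j_o))$. For a large $j_o$ we have $R_j\ge3$ and
\begin{equation}\label{sums}
\sum_{j\ge1}R_j^{-\alpha n_m}=\infty,\qquad\sum_{j\ge1}w(R_j)\le\frac14 .
\end{equation}
Put $\eps_j=2^{-j}/20$, $l_1=0$ and $l_{j+1}=l_j+w(R_j)+5\eps_j$, so that $l_j\le1/2$.

We shall choose radii $\rho_j\le\eps_j$ and points $x_j\ne0$ inductively, subject to
\begin{equation}\label{geom}
|x_j|\le\rho_j/8,\qquad|x_j|^{N-m}\le\rho_j^{N+m},\qquad\rho_{j+1}\le|x_j|/8 .
\end{equation}
Each $\rho_{j+1}$ will also be taken small in terms of the choices made up to step $j$. Define
\[
s_j=\frac{|x_j|}{R_j},\qquad K_j=\overline{B_{s_j}(x_j)},\qquad\tau_j=\frac{2\rho_j^m}{2-m},\qquad Z_j=B_{\rho_j}(x_j)\times(-\tau_j,0].
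\]
The cylinders $Z_j$ are nested and the balls $K_j$ are disjoint. Let
\[
\Omega=B_{\rho_1}(x_1)\setminus\Big(\{0\}\cup\bigcup_{j\ge1}K_j\Big).
\]
For $2|x_j|<r<4|x_j|$ we have $K_j\subset E_r$, and so $\delta_m(r)\ge\gamma^{-1}R_j^{-n_m}$. By \eqref{sums}, $\int_0\delta_m^\alpha\,dr/r=\infty$.

Take $W,\Theta$ from Lemma \ref{Lrad} with $R=R_j$, and let $h_j(t)=\max\{\rho_j,(|t|/\tau_j)^{1/(2-m)}\}$. For $r=|x-x_j|\in[s_j,\rho_j]$ and $t\in[-\tau_j,0]$ set
\[
U_j=l_j+W\Big(\frac r{s_j},\frac t{s_j^m}\Big)+h_j(t)\Big(2-\frac r{\rho_j}\Big),\qquad\Theta_j=s_j^{N-m}\,\Theta\Big(\frac r{s_j},\frac t{s_j^m}\Big)+\Big(\frac{h_j}{\rho_j}\Big)^{m-1}r^{N-1}.
\]
Since $2|h_j'|\le h_j^{m-1}\rho_j^{-m}$, we have $r^{N-1}\partial_tU_j+\partial_r\Theta_j\ge0$. Moreover $|\nabla U_j|\ge1$, and $s^{m-1}\le g(s)\le2s^{m-1}$ for $s\ge1$. Therefore
\[
c_j:=\frac{\Theta_j}{r^{N-1}g(|\nabla U_j|)}\in[L^{-1},L],
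\]
with $L$ independent of all the choices. Thus $U_j$ is a Lipschitz supersolution to \eqref{ceq} with coefficient $c_j$. It satisfies $U_j\ge l_j$ everywhere, $U_j\ge1$ on $\partial K_j$ and at $t=-\tau_j$, and
\begin{equation}\label{U0}
U_j(0,0)\le l_j+w(R_j)+2\eps_j .
\end{equation}

Define $c=c_j$ on $Z_j\setminus Z_{j+1}$, outside $K_j$. Let $0\le f(x)\le1$ be smooth, equal to $1$ on $B_{\rho_1/4}(0)$ and to $0$ near $\partial B_{\rho_1}(x_1)$. By (E), equation \eqref{ceq} has a solution $0\le u\le1$ in $\Omega\times(-\tau_1,0]$ with initial and lateral datum $f$.

\subsection{Conclusion of the proof}
We show that the radii can be chosen so that, for every $j\ge2$,
\begin{equation}\label{claim}
u\le l_j\quad\text{a.e.\ in }\mathcal N_j\times(-\tau_j,0),\qquad\text{where $\mathcal N_j$ is a neighbourhood of }\partial B_{\rho_j}(x_j).
\end{equation}
Since $l_j\le1/2$ and $f(0)=1$, this proves the theorem. For $j=1$, the boundary condition plays the role of \eqref{claim}.

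Assume \eqref{claim} for $j$, and write $\rho=\rho_{j+1}$. Let $\omega(x)$ be a standard cut-off that equals $1$ on $B_{2|x_{j+1}|}(0)$ and is supported in $B_{3|x_{j+1}|}(0)$. Consider
\[
\phi=(u-U_j-\omega)_+\qquad\text{in }Z_j\setminus(K_j\times\R).
\]
It vanishes on $B_{2|x_{j+1}|}(0)$, which contains $0$ and all $K_i$ with $i>j$. It also has zero values on $\partial K_j$, on $\partial B_{\rho_j}(x_j)$ and at $t=-\tau_j$. So it is an admissible test function for both $u$ and $U_j$. With $\mathbf a(\xi)=g(|\xi|)\xi/|\xi|$,
\[
\frac12\int\phi^2(\cdot,t)\,dx\le\int_{-\tau_j}^t\int_{\{\phi>0\}}\big(c_j\mathbf a(\nabla U_j)-c\,\mathbf a(\nabla u)\big)\cdot(\nabla u-\nabla U_j-\nabla\omega).
\]
Outside $Z_{j+1}\cup(\operatorname{supp}\omega\times(-\tau_j,0])$ the integrand is non-positive, by monotonicity. Inside this set, \eqref{young} bounds it by $\gamma(\Phi(|\nabla U_j|)+\Phi(|\nabla\omega|))$. Using \eqref{geom}, we obtain
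\begin{equation}\label{L2}
\sup_t\int\phi^2\,dx\le\gamma_j\big(\rho^{N+m}+|x_{j+1}|^{N-m}\big)\le2\gamma_j\,\rho^{N+m},
\end{equation}
where $\gamma_j$ depends only on the choices made up to step $j$.

Let $y\in\partial B_\rho(x_{j+1})$. The ball $B_{\rho/2}(y)$ lies in $\Omega\cap B_{2\rho}(0)$, and $\omega=0$ on it. If $\rho$ is small, then $\tau_{j+1}+\rho^m<\tau_j$, and $U_j\le U_j(0,0)+\eps_j$ in $B_{2\rho}(0)\times(-\tau_{j+1}-\rho^m,0]$. Put $l=1-l_{j+1}+\eps_j\in[1/2,1]$. For the times just considered, \eqref{U0} and \eqref{L2} give
\[
|\{1-u(\cdot,t)<l\}\cap B_{\rho/2}(y)|\le2\gamma_j\eps_j^{-2}\rho^{N+m}.
\]
We choose $\rho$ so small that the right-hand side is at most $\nu(\eps_j)(\rho/4)^N$. This choice depends neither on $u$ nor on the later steps.

Now apply Lemma \ref{Ldg} to $1-u$, with centre $y$, radius $r=\rho/4$ and any $t_1\in(-\tau_{j+1},0]$. Here $H=0$ and $\theta(l)\le\rho^m$. We get $1-u\ge l-\eps_j$, that is $u\le l_{j+1}$, a.e.\ in $B_{\rho/4}(y)\times(-\tau_{j+1},0)$. This is \eqref{claim} for $j+1$. \qed

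\section{Appendix}

\subsection{Proof of Lemma \ref{Lsob}}
For $s>1$ and $0<\kappa<1$ with $\kappa\le s/N$, the Sobolev and Chebyshev inequalities give
\[
(\lambda/r)^s\big(|\{v\ge\lambda\}|/r^N\big)^{1-\kappa}\le\gamma r^{-N}\int|\nabla v|^s\,dx .
\]
If $\kappa\le p/N$, add the inequality for $s=p$ to $a_-$ times the one for $s=q$, where $a_-=(a_o-H(r/\mu)^{q-p})_+\le a$. Then use $\Phi(s)\le(1+H)(s^p+a_-s^q)$ for $s\le\mu/r$. This covers the exponent $1/N$ and the case $\mm=p$. If $\mm=q$, use $s=q$ alone, together with $a\ge a_o/2$ and $\Phi(\lambda/r)\le\gamma(\lambda/r)^q$ for $\lambda\ge r/4$. \qed

\subsection{Proof of Lemma \ref{Len}}
Test \eqref{super} with $(l-w)_+\zeta^q$. The only term that needs attention is at most $\gamma\zeta^{q-1}G(|\nabla w|)\,l|\nabla\zeta|$ on $\{w<l\}$. Apply the first inequality in \eqref{young}, with $\eps$ a small multiple of $\zeta$, and absorb. \qed

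\subsection{Proof of Lemma \ref{Ldg}}
Write $\theta=\theta(l)$ and
\[
l_j=(1-\eps+\eps2^{-j})l,\qquad P_j=B_{(1+2^{-j})r}\times\big(t_1-(1+2^{-j})\theta/2,\,t_1\big),\qquad Y_j=\frac{|\{w<l_j\}\cap P_j|}{r^N\theta}.
\]
Let $\zeta$ be a standard cut-off between $P_{j+1}$ and $P_j$, and put $v=(l_j-w)_+\zeta^q$. By \eqref{en}, \eqref{freeze} and $\theta\,\Phi(l/r)=l^2$,
\[
\sup_t\int v^2\,dx+\iint\varphi(|\nabla v|)\le\gamma2^{jq}l^2r^NY_j .
\]
On $\{w<l_{j+1}\}\cap P_{j+1}$ we have $v\ge\lambda:=\eps2^{-j-1}l$. Each time slice of $\{v\ge\lambda\}$ has measure at most $\gamma(\eps)2^{j(q+2)}r^NY_j$, and $\Phi(\lambda/r)\ge(\lambda/l)^q\Phi(l/r)$. Lemma \ref{Lsob} with the exponent $1/N$ gives
\[
Y_{j+1}\le\gamma(\eps)\,2^{j(3q+2)}\,Y_j^{1+1/N}.
\]
Hence $Y_j\to0$ if $Y_0$ is small enough, by \cite[Ch.~I, Lemma~4.1]{DiB}. \qed

\subsection{Proof of Lemma \ref{Lext}}
Let $[u]_\tau$ denote the Steklov average, and let $0\le\zeta\in C_o^\infty(B_R\times J)$. Since $([u]_\tau-l)_+\le[(u-l)_+]_\tau$, the function $\zeta\min\{1,([u]_\tau-l)_+/\eps\}$ belongs to $\V_o$. Test with it and let $\tau\downarrow0$. Discard the non-negative term $\eps^{-1}\iint_{\{l<u<l+\eps\}}\zeta\,\A\cdot\nabla u$, and let $\eps\downarrow0$. We obtain
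\[
\iint\big(-(u-l)_+\partial_t\zeta+\mathbf 1_{\{u>l\}}\A(x,t,\nabla u)\cdot\nabla\zeta\big)\le0 .
\]
This is \eqref{super} for $w$, with $\F=-\mathbf 1_{\{u>l\}}\A(x,t,\nabla u)$ extended by zero. For the last assertion, let $0\le\zeta\in C_o^\infty(B_R)$. Then $\zeta(u-l)_+\le\zeta(u-f)_++\zeta(f-l)_+$, and the last function vanishes near $S_T$. \qed

\end{document}
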